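# A boundary-layer proof of the sharp Steklov bounds on warped products

Claude

*Autonomous unpublished manuscript*

**Abstract.** Brisson, Colbois, Girouard, Gittins and Lagacé-Taylor determined the supremum of each Steklov eigenvalue of a warped product $\Omega\times_h\Sigma$ over all warping functions $h\le R$ equal to $1$ on $\partial\Omega$. Their proof for one-dimensional fibres rests on a homogenisation theorem. We replace it by a direct estimate in a thin collar of the boundary, using only the min–max principle, the Poincaré inequality and compactness of the trace. We also give short proofs of their other main results.

## 1. Introduction

Let $\Omega$ be a compact connected Riemannian manifold of dimension $d\ge1$ with nonempty smooth boundary. Let $\Sigma$ be a closed connected Riemannian manifold of dimension $n\ge1$, with Laplace eigenvalues $0=\lambda_0<\lambda_1\le\cdots$. For a smooth function $h>0$ on $\Omega$, let $M_h$ be the manifold $M=\Omega\times\Sigma$ with the metric $g_\Omega+h^2g_\Sigma$. We write $M_R$ when $h\equiv R$. Steklov eigenvalues are numbered $0=\sigma_0<\sigma_1\le\cdots$. Put
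$$
L_k=\frac{\lambda_k|\Omega|}{|\partial\Omega|},\qquad
\sigma_k^*(R)=\sup\{\sigma_k(M_h): h\le R,\ h=1\text{ on }\partial\Omega\}.
$$

We reprove the following theorem. Its parts are, in order, Theorems 1.5, 1.4, 1.2, 1.1, Corollary 1.6 and Theorem 1.3 of [1]. These are all the statements listed there under "Main results".

**Theorem 1** (Brisson–Colbois–Girouard–Gittins–Lagacé-Taylor). *Let $k\ge1$ and $R\ge1$.*

**(a)** *If $n=1$ and $d\ge2$, then $\sigma_k^*(R)=R\,\sigma_k(\Omega)$.*

**(b)** *If $n\ge2$, then*
$$\sigma_k^*(R)=R^n\sigma_k(M_R)<R^{n-2}L_k,\qquad \lim_{R\to\infty}R^2\sigma_k(M_R)=L_k.$$

**(c)** *For every $h$,*
$$\sigma_k(M_h)<\lambda_k\frac{\int_\Omega h^{n-2}}{\int_{\partial\Omega}h^n}.$$
*In particular, $\sigma_k(M_h)<R^{n-2}L_k$ if $n\ge2$, $h\le R$ and $\int_{\partial\Omega}h^n=|\partial\Omega|$.*

**(d)** *If $n\ge2$, then for every $h$,*
$$\sigma_k(M_h)\,|\partial M_h|\,|M_h|^{(2-n)/n}<(|\Omega||\Sigma|)^{2/n}\lambda_k.$$
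*For $h\equiv R\to\infty$, the left side tends to the right side.*

**(e)** *If $d+n\ge3$, then $\sup\{\sigma_k(M_h):h=1\text{ on }\partial\Omega\}$ equals $L_k$ for $n=2$ and $+\infty$ for $n\ne2$.*

**(f)** $\sup\{\sigma_k(M_h):|M_h|=1\}=+\infty$.

### Previous proofs

For $n\ge2$, parts (b), (c) and (e) were proved by Brisson, Colbois, Girouard and Gittins [2], following work of Brisson and Colbois [3] in which the base is an interval. The case $n=1$ was left open in [2]. The difficulty is that the energy then contains both $h$ and $h^{-1}$, so it is not monotone in $h$.

The only proof of (a) known to us is that of [1]. It makes $h$ small on many small balls spread through $\Omega$, and shows that the separated eigenvalue problems converge to problems with an additional potential [1, Proposition 3.3]. This uses Voronoi cells, uniformly bounded harmonic extensions, correctors, Neumann cell problems and scaled Sobolev inequalities. The potential is then made large [1, Lemma 4.2]. A second spectral convergence theorem [1, Proposition 3.1] and a diagonal argument finish the proof.

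### What is new

Our main contribution is a direct proof of (a). It needs no limit problem, no convergence of eigenfunctions and none of the tools just listed. It also gives the following more precise statement.

**Proposition 2.** *Let $n=1$ and $d\ge2$. There are $\delta_0,C>0$, depending only on $\Omega$ and $\Sigma$, with the following property. For all $R\ge1$ and $0<\delta\le\delta_0$ there is a smooth $h:\Omega\to[\delta^2,R]$, equal to $1$ on $\partial\Omega$ and to $R$ at distance at least $\delta$ from $\partial\Omega$, such that*
$$
\sigma_k(M_h)^{-1/2}\le (R\,\sigma_k(\Omega))^{-1/2}+C\sqrt\delta\qquad\text{for all }k\ge1 .
$$

The idea is to choose two disjoint, finely interlaced sets $A,B\subset\partial\Omega$. In the part of the collar over $A$ we keep $h\ge1$, so a function of bounded energy hardly changes across the collar there. Over $B$ we make $h$ small, so such a function is almost constant on the fibres there. If the interlacing is fine enough, both conclusions hold over all of $\partial\Omega$.

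The same max–min argument proves the equality in (b) and part (f), without a spectral convergence theorem or almost-orthogonality lemmas. It also gives the limit in (b) without differentiating eigenvalues. We do not use or reprove the general homogenisation statement of [1], or its supplementary stability and $L^p$ results.

**Credit.** The idea of penalising non-constant fibre modes by making $h$ small on a finely distributed set is from [1]. The collar warping function in Section 4.2 and the comparison with an inner parallel domain are from [2]. The trial functions for (c) and the deductions of (d) and (e) are those of [1, 2]. Playing the energy along normal segments against the energy in a thin layer is a method used in [4]. Lemma 3 is proved by a classical compactness argument of Ehrling type. It is related to the Friedrichs inequalities for rapidly alternating boundary conditions; see for example [5].

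## 2. Notation and standard facts

Points of $M$ are written $(x,q)$. All integrals use the unwarped measures. Constants $C$ depend only on $\Omega$ and $\Sigma$, and may change from line to line. For $u\in C^\infty(M)$ and $S\subset\partial\Omega$, set
$$
E_h(u)=\int_M \big(h^n|\nabla_xu|^2+h^{n-2}|\nabla_qu|^2\big),\qquad
\|u\|_S^2=\int_{S\times\Sigma}u^2,\qquad \|u\|=\|u\|_{\partial\Omega}.
$$
The Steklov Rayleigh quotient of $M_h$ is $E_h(u)/\int_{\partial M}h^nu^2$.

**The variational principle.** Consider a Steklov problem with Rayleigh quotient $E/N$, defined on smooth functions.

- *Min–max:* $\sigma_k$ is the least $c$ such that $E\le cN$ on some subspace of dimension $k+1$.
- *Max–min:* $\sigma_k$ is the greatest $c$ such that $E\ge cN$ on some subspace of codimension at most $k$.

An optimal subspace for max–min consists of the functions that are $N$-orthogonal to the eigenfunctions of index $0,\dots,k-1$. A nonzero function in this subspace with $E=\sigma_kN$ is an eigenfunction for $\sigma_k$.

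**Traces.** The trace map $H^1(\Omega)\to L^2(\partial\Omega)$ is compact. Let $f_\Omega$ be the mean of $f$ over $\Omega$. The trace and Poincaré inequalities give
$$
\int_{\partial\Omega}(f-f_\Omega)^2\le C\int_\Omega|\nabla f|^2,\qquad
\|f\|_{H^1(\Omega)}^2\le C\Big(\int_\Omega|\nabla f|^2+\int_{\partial\Omega}f^2\Big). \tag{1}
$$

**Shifting inwards.** Let $\Omega_t=\{x:\operatorname{dist}(x,\partial\Omega)\ge t\}$. Fix a small $\delta_0\in(0,1)$ such that normal geodesics give coordinates $(y,t)\in\partial\Omega\times[0,\delta_0]$ on a collar of the boundary. The volume element there is comparable to $dy\,dt$. From now on, $0\le t\le\delta\le\delta_0$ and $\delta>0$.

Extend $\partial_t$ to a smooth vector field on $\Omega$. It points inwards along the boundary, so it has a forward flow $\Phi_t$. This flow embeds $\Omega$ in $\Omega_t$ and sends $(y,0)$ to $(y,t)$. Define
$$u_t(x,q)=u(\Phi_t(x),q).$$
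Since $\Phi_t^*g_\Omega=g_\Omega+O(t)$, a change of variables gives
$$
\int_M|\nabla_xu_t|^2\le(1+Ct)\int_{\Omega_t\times\Sigma}|\nabla_xu|^2,
\quad\text{and likewise for }\nabla_q. \tag{2}
$$
On $\partial M$, the difference $u_t-u$ is the integral of $\partial_tu$ along a normal segment of length $t$. So, for $a>0$, the Cauchy–Schwarz inequality gives
$$
\|u-u_t\|_S^2\le Ca^{-n}\delta\,E_h(u)\qquad\text{if }h\ge a\text{ on }S\times[0,\delta]. \tag{3}
$$

## 3. One-dimensional fibres

**Lemma 3.** *Let $d\ge2$ and $\eta>0$. There are disjoint compact sets $A,B\subset\partial\Omega$ such that, for both $S=A$ and $S=B$,*
$$
\int_{\partial\Omega}f^2\le4\int_Sf^2+\eta\int_\Omega|\nabla f|^2\qquad\text{for all }f\in H^1(\Omega).
$$

*Proof.* For each $m$, partition $\partial\Omega$ into finitely many Borel sets of diameter at most $1/m$. The boundary measure is inner regular, and it has no atoms because $d\ge2$. So each piece contains two disjoint compact sets, each having at least a third of its measure. Let $A_m$ be the union of the first sets and $B_m$ the union of the second. For any choice of $S_m\in\{A_m,B_m\}$,
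$$
\liminf_{m\to\infty}\int_{S_m}g^2\ge\frac13\int_{\partial\Omega}g^2\qquad\text{for all }g\in L^2(\partial\Omega).
$$
This holds for continuous $g$ by uniform continuity, and then for all $g$ by density.

Suppose that no pair $(A_m,B_m)$ works. Then there are $S_m\in\{A_m,B_m\}$ and $f_m\in H^1(\Omega)$ with
$$
1=\int_{\partial\Omega}f_m^2>4\int_{S_m}f_m^2+\eta\int_\Omega|\nabla f_m|^2 .
$$
By (1), the sequence $(f_m)$ is bounded in $H^1(\Omega)$. Along a subsequence, its traces therefore converge in $L^2(\partial\Omega)$ to some $g$ of norm $1$. Along that subsequence,
$$
\frac14\ge\liminf\int_{S_m}f_m^2=\liminf\int_{S_m}g^2\ge\frac13,
$$
a contradiction. ∎

*Proof of Proposition 2.* **The warping function.** Take $A,B$ from Lemma 3 with $\eta=\delta^3$. Choose a smooth $h:\Omega\to[\delta^2,R]$ such that
$$
h=1\ \text{on }\partial\Omega,\qquad h=R\ \text{on }\Omega_\delta,\qquad
h\ge1\ \text{on }A\times[0,\delta],\qquad h=\delta^2\ \text{on }K:=B\times[\tfrac\delta3,\tfrac{2\delta}3].
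$$
For example, take $h=(1-\chi)h_0+\chi\delta^2$. Here $h_0:\Omega\to[1,R]$ is smooth and satisfies the first two conditions. The smooth cutoff $\chi:\Omega\to[0,1]$ equals $1$ on $K$ and vanishes on the closed set $\partial\Omega\cup\Omega_\delta\cup(A\times[0,\delta])$, which is disjoint from $K$.

**The key estimate.** Let $u\in C^\infty(M)$, and write
$$E=E_h(u)=\int_M\big(h|\nabla_xu|^2+h^{-1}|\nabla_qu|^2\big).$$
A bar will denote the mean over the fibre $\Sigma$. Taking this mean commutes with the shift, and increases neither $\|\cdot\|$ nor $\int_M|\nabla_x\cdot|^2$. We claim that
$$
\|u-\bar u_\delta\|\le C\sqrt{\delta E}. \tag{4}
$$

Let $w$ be either $u-u_t$ or $u_t-\bar u_t$. Since $h\ge\delta^2$, (2) gives $\int_M|\nabla_xw|^2\le C\delta^{-2}E$. Applying Lemma 3 to $w(\cdot,q)$ and integrating over $q$, we get
$$
\|w\|^2\le4\|w\|_S^2+C\delta E\qquad\text{for }S=A\text{ and for }S=B. \tag{5}
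$$

First use $A$. By (3) with $a=1$, and (5),
$$
\|u-u_t\|^2\le C\delta E\qquad\text{for all }t\in[0,\delta]. \tag{6}
$$

Next use $B$. The Poincaré inequality on $\Sigma$, together with $h=\delta^2$ on $K$, gives
$$
\int_{\delta/3}^{2\delta/3}\|u_t-\bar u_t\|_B^2\,dt\le C\int_{K\times\Sigma}|\nabla_qu|^2\le C\delta^2E .
$$
Hence $\|u_s-\bar u_s\|_B^2\le C\delta E$ for some $s\in[\delta/3,2\delta/3]$. By (5),
$$
\|u_s-\bar u_s\|^2\le C\delta E. \tag{7}
$$
The claim (4) follows from (6) and (7), because
$$
\|u-\bar u_\delta\|\le\|u-u_s\|+\|u_s-\bar u_s\|+\|\bar u_s-\bar u_\delta\|
$$
and the last term is at most $\|u_s-u\|+\|u-u_\delta\|$.

**The eigenvalues.** Require $\bar u_\delta$ to be orthogonal on $\partial\Omega$ to the Steklov eigenfunctions of $\Omega$ of index $0,\dots,k-1$. These are $k$ linear conditions on $u$. Under them, by (2) and since $h=R$ on $\Omega_\delta$,
$$
R\,\sigma_k(\Omega)\,\|\bar u_\delta\|^2\le R\int_M|\nabla_x\bar u_\delta|^2\le R\int_M|\nabla_xu_\delta|^2\le(1+C\delta)E .
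$$
Combining this with (4), and using $R\,\sigma_k(\Omega)\ge\sigma_1(\Omega)>0$, we obtain
$$
\|u\|\le\|\bar u_\delta\|+\|u-\bar u_\delta\|\le\Big((R\,\sigma_k(\Omega))^{-1/2}+C\sqrt\delta\Big)\sqrt{E_h(u)}
$$
on a subspace of codimension at most $k$. Since $h=1$ on $\partial\Omega$, the max–min principle completes the proof. ∎

*Proof of Theorem 1(a).* Letting $\delta\to0$ in Proposition 2 gives $\sigma_k^*(R)\ge R\,\sigma_k(\Omega)$. Conversely, suppose that $h\le R$ and $h=1$ on $\partial\Omega$. A function $f$ of $x$ alone has Rayleigh quotient at most $R\int_\Omega|\nabla f|^2/\int_{\partial\Omega}f^2$ on $M_h$. So min–max gives $\sigma_k(M_h)\le R\,\sigma_k(\Omega)$. ∎

## 4. The remaining statements

Let $\varphi_0,\varphi_1,\dots$ be orthonormal Laplace eigenfunctions of $\Sigma$ for $\lambda_0,\lambda_1,\dots$.

### 4.1. Proof of (c)

Choose a nonzero $u=u(q)$ in the span of $\varphi_0,\dots,\varphi_k$ that is orthogonal on $\partial M_h$ to the Steklov eigenfunctions of index $0,\dots,k-1$. Then
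$$
\sigma_k(M_h)\le\frac{E_h(u)}{\int_{\partial M}h^nu^2}\le\lambda_k\frac{\int_\Omega h^{n-2}}{\int_{\partial\Omega}h^n}.
$$
Equality in the first inequality would make $u$ an eigenfunction for $\sigma_k(M_h)>0$. This is impossible, because $\partial_\nu u=0$ while the trace of $u$ is nonzero. The second assertion of (c) follows from $h^{n-2}\le R^{n-2}$. ∎

### 4.2. Proof of (b) and (f)

**A lower bound in all dimensions.** Let $0<a\le R$, where in this paragraph $R$ may be less than $1$. Suppose that
$$
h=a\ \text{on }\partial\Omega,\qquad h\ge a\ \text{on }\Omega,\qquad h=R\ \text{on }\Omega_\delta. \tag{8}
$$
Require $u_\delta$ to be orthogonal on $\partial M$ to the Steklov eigenfunctions of $M_R$ of index $0,\dots,k-1$. Under these $k$ linear conditions on $u$, (2) gives
$$R^n\sigma_k(M_R)\|u_\delta\|^2\le E_R(u_\delta)\le(1+C\delta)E_h(u).$$
Now use $\|u\|\le\|u_\delta\|+\|u-u_\delta\|$, estimate the last term by (3), and apply max–min. This gives
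$$
\big(a^n\sigma_k(M_h)\big)^{-1/2}\le(1+C\delta)\big(R^n\sigma_k(M_R)\big)^{-1/2}+C\sqrt{\delta/a^n}. \tag{9}
$$

**The supremum in (b).** Take $a=1$, and for each $\delta$ choose $h\le R$ satisfying (8). Letting $\delta\to0$ in (9) gives $\sigma_k^*(R)\ge R^n\sigma_k(M_R)$.

Conversely, since $n\ge2$, the condition $h\le R$ implies $E_h\le E_R$. Hence $\sigma_k(M_h)\le R^n\sigma_k(M_R)$ whenever also $h=1$ on $\partial\Omega$. The strict inequality in (b) is (c) with $h\equiv R$.

**The limit in (b).** Let $v(q)$ be the mean of $u(\cdot,q)$ over $\Omega$. Impose the $k$ linear conditions $v\perp\varphi_0,\dots,\varphi_{k-1}$. Jensen's inequality and (1) give
$$
\|v\|^2\le\frac{|\partial\Omega|}{\lambda_k}\int_\Sigma|\nabla v|^2\le\frac1{L_k}\int_M|\nabla_qu|^2,\qquad
\|u-v\|^2\le C\int_M|\nabla_xu|^2 .
$$
By the triangle and Cauchy–Schwarz inequalities,
$$
\|u\|^2\le\Big(\frac1{L_k}+\frac C{R^2}\Big)\int_M\big(|\nabla_qu|^2+R^2|\nabla_xu|^2\big).
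$$
The last integral equals $R^{2-n}E_R(u)$. Thus (c) and max–min yield
$$
\frac1{L_k}<\frac1{R^2\sigma_k(M_R)}\le\frac1{L_k}+\frac C{R^2},
$$
which proves the limit.

**Part (f).** Define $R>0$ by $R^n|\Omega||\Sigma|=1$, and fix $0<a<R$. For each $\delta$, choose $h\le R$ satisfying (8), so that $|M_h|<1$. Add to $h$ a multiple of a nonnegative bump function supported in $\partial\Omega\times(0,\delta)$, chosen so that the volume becomes $1$. This preserves (8). Letting $\delta\to0$ in (9) shows that the supremum in (f) is at least $(R/a)^n\sigma_k(M_R)$. Now let $a\to0$. ∎

### 4.3. Proof of (d) and (e)

We have $|M_h|=\int_Mh^n$ and $|\partial M_h|=\int_{\partial M}h^n$. For $n\ge2$, part (c) and Hölder's inequality give
$$
\sigma_k(M_h)|\partial M_h|<\lambda_k\int_Mh^{n-2}\le\lambda_k|M_h|^{(n-2)/n}(|\Omega||\Sigma|)^{2/n}.
$$
This is the inequality in (d). For $h\equiv R$, the ratio of its two sides is $R^2\sigma_k(M_R)/L_k$, which tends to $1$ by (b).

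Every warping function is bounded, so the supremum in (e) equals $\lim_{R\to\infty}\sigma_k^*(R)$. For $n=1$ this limit is infinite by (a). For $n\ge2$, part (b) gives $\sigma_k^*(R)\sim R^{n-2}L_k$. The limit is therefore $L_k$ for $n=2$ and infinite for $n\ge3$. This completes the proof of Theorem 1. ∎
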